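\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\Ga{\mathbf{G}_a}
\def\kbar{\overline{k}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}

\title[Additive group actions and the zeta function of cycles]
{Additive group actions, congruences, and the zeta function of algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
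Wan conjectured that the zeta function which counts effective $r$-cycles on a projective variety over a finite field is $p$-adic meromorphic, provided that the classes of those cycles form a finitely generated monoid. We show that the conjecture is false. It fails in every characteristic for curves on a smooth rational threefold, namely a $\P^1$-bundle over $\P^2$. It fails over every finite field for curves on a projective bundle over a projective space. In these examples, the zeta function has no meromorphic continuation even to the closed unit disc. The proofs use actions of the additive group to reduce the count, modulo a power of $p$, to a surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We disprove Wan's conjecture on the zeta function of algebraic cycles. For a projective variety $X$ over a finite field of characteristic $p$, this zeta function is the power series that counts the effective $r$-cycles on $X$ by degree. It converges on the open $p$-adic unit disc. The conjecture says that it extends to a meromorphic function on all of $\C_p$ whenever the effective classes in the Chow group $\CH_r(X)$ form a finitely generated monoid (Conjecture \ref{conj:wan}). We give a counterexample in the first case beyond points and divisors, that of curves on a smooth threefold (Theorem \ref{threefold}). There are similar examples for cycles of codimension 2 in every higher dimension (Corollary \ref{higher}). We also give smooth counterexamples over each finite field (Theorem \ref{everyfield}), and normal counterexamples whose Chow group of 1-cycles is $\Z$ (Theorem \ref{rankone}).

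For $r=0$ one gets the usual zeta function of $X$, which is rational by Dwork \cite{Dwork}. Wan introduced the series for $r>0$ in 1992 and studied the case of divisors \cite{Wancycles}. There, he showed that finite generation gives a meromorphic continuation to the closed unit disc, with a pole at 1 whose order is the rank of the class group. For divisors, the full conjecture is known when the class group has rank one \cite{Wancycles, WH}, and Haessig proved it for smooth surfaces and toric varieties \cite{Haessig}. These arguments depend on the fact that the effective divisors in a given class form a projective space. Nothing like that holds in higher codimension, and we know of no earlier proof or disproof of the conjecture for any variety with $0<r<\dim X-1$. Wan already suspected that meromorphy could fail without finite generation \cite[section 7]{Wanpure}. The point of our examples is that they satisfy his hypothesis.

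We cannot count the curves on our varieties exactly. But when a vector group acts on $X$, the cycles that it moves occur in families whose sizes are powers of $p$. Modulo a power of $p$, the count is therefore governed by the invariant cycles. We arrange for the fixed locus to contain a surface whose cone of curves is not rational polyhedral. Many classes on the surface become equal in $X$, so that the effective monoid of $X$ is finitely generated, while the zeta function still sees the surface.

The use of group actions to study Chow varieties goes back to Horrocks \cite{Horrocks} and to Lawson and Yau \cite{LY}. Hu applied Bia\l ynicki-Birula's fixed point method \cite{BB} to obtain congruences for the number of points on the Chow varieties of projective space \cite{Hu}. Proposition \ref{congruence} is a version of that method which keeps track of the dimensions of the orbits. There is also related work on the Euler--Chow series, where point counts are replaced by Euler characteristics. Elizondo and Lima-Filho proved projective bundle formulas for that series \cite{EL}, and Chen, Elizondo, and Yang showed that it is transcendental for the blow-up of $\P^2$ at nine or more general points \cite{CEY}.

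Our arguments do not decide the conjecture for projective space itself. In particular, the case of curves in $\P^3$ is still open.

\section{Wan's conjecture, and the main results}
\label{section:main}

Throughout, $k=\F_q$ is a finite field of characteristic $p$, and $k_m$ is its extension of degree $m$. For a scheme $X$ over $k$, write $X_m$ for its base change to $k_m$, viewed as a scheme over $k_m$. For a vector bundle $E$, we write $P(E)$ for the bundle of lines in $E$, and $\xi$ for the class of the dual of the tautological line bundle.

Let $X$ be a projective scheme over $k$ with an ample line bundle $L$. The degree of an $r$-cycle $\gamma$ is $L^r\cdot\gamma$. There are only finitely many effective $r$-cycles of each degree, and we define
$$Z_r(X,L,T)=\sum_{\gamma\geq 0}T^{\deg\gamma}
=\prod_V\frac{1}{1-T^{\deg V}}\in 1+T\Z[[T]].$$
Here $V$ runs through the integral closed subschemes of dimension $r$. We omit $L$ when it is understood. Let $\CH_r^+(X)$ be the monoid of classes of effective cycles in the Chow group $\CH_r(X)$.

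The following conjecture comes from \cite{Wancycles}. We use the formulation in \cite[Conjecture 7.1]{Wanpure}.

\begin{conjecture}[Wan]\label{conj:wan}
Let $X$ be a projective variety over $k$, with a given embedding in projective space. If the monoid $\CH_r^+(X)$ is finitely generated, then $Z_r(X,O(1),T)$ is a $p$-adic meromorphic function on $\C_p$.
\end{conjecture}

Say that a power series $F$ is {\it meromorphic on the closed unit disc} if $hF=g$ for some power series $g$ and $h\neq 0$ over $\C_p$ that converge for $|T|_p\leq 1$. We show that even this weaker conclusion fails, in contrast to the case of divisors.

\begin{theorem}\label{threefold}
For every prime number $p$, there are a finite field $k$ of characteristic $p$ and a vector bundle $E$ of rank $2$ on $\P^2_k$ such that the threefold $X=P(E)$ has the following properties.
\begin{enumerate}
\item For every $m\geq 1$, the group $\CH_1(X_m)$ is isomorphic to $\Z^2$, and the monoid $\CH_1^+(X_m)$ is finitely generated.
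\item Let $L$ be any ample line bundle on $X$. For all sufficiently large $m$ prime to $6$, the series $Z_1(X_m,L,T)$ is not meromorphic on the closed unit disc.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{higher}
For every prime number $p$ and every $n\geq 3$, Conjecture \ref{conj:wan} fails for cycles of codimension $2$ on some smooth projective rational $n$-fold over a finite field of characteristic $p$.
\end{corollary}

The proof of Theorem \ref{threefold} compares the counts over infinitely many fields, and it gives no explicit bound on $m$. By allowing the dimension to be larger, we can prescribe the field.

\begin{theorem}\label{everyfield}
For every finite field $k$, there is a vector bundle $E$ on a projective space over $k$ such that $X=P(E)$ has the following properties. The monoid $\CH_1^+(X)\subset\CH_1(X)\cong\Z^2$ is finitely generated. For every ample line bundle $L$, the reduction of $Z_1(X,L,T)$ modulo $p$ is not a rational function. In particular, $Z_1(X,L,T)$ is not meromorphic on the closed unit disc.
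\end{theorem}

In view of the results on divisors, one might try to save the conjecture by assuming that the Chow group has rank one. That does not work, at least if singular varieties are allowed.

\begin{theorem}\label{rankone}
For every finite field $k$, there is a normal projective variety $X'$ over $k$, with at most isolated singularities, such that $\CH_1(X')\cong\Z$, $\CH_1^+(X')\cong\N$, and $Z_1(X',L,T)$ is not meromorphic on the closed unit disc for any ample line bundle $L$.
\end{theorem}

\section{$\Ga$-actions and congruences}

We show here that the cycles which are moved by a vector group can be ignored modulo a power of $q$.

Since $k$ is perfect, a cycle on $X$ is the same thing as a Galois-invariant cycle on $X_{\kbar}$. By a subvariety, we mean an integral closed subscheme. For a Galois-stable set $\cP$ of $r$-dimensional subvarieties of $X_{\kbar}$, let $Z(\cP,T)$ be the sum of $T^{\deg\gamma}$ over the Galois-invariant effective cycles $\gamma$ with all components in $\cP$. This series is multiplicative for disjoint unions of such sets.

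Suppose that a vector group $U\cong(\Ga)^s$ acts on $X$ over $k$. The stabilizer of a subvariety $V$ of $X_{\kbar}$ is a closed subgroup of $U(\kbar)$. Write $o(V)$ for its codimension. Thus $o(V)=0$ if and only if $V$ is $U$-invariant.

\begin{proposition}\label{congruence}
Let $\cP$ be a set of $r$-dimensional subvarieties of $X_{\kbar}$ which is stable under the Galois group and under $U(\kbar)$. If $o(V)\geq b$ for all $V$ in $\cP$, then
$$Z(\cP,T)\equiv 1\pmod{q^b}.$$
\end{proposition}

\begin{proof}
Let $\gamma$ be a nonzero Galois-invariant effective cycle with components in $\cP$. Its stabilizer $G\subset U(\kbar)$ permutes the components of $\gamma$. So $G$ contains the intersection of their stabilizers as a subgroup of finite index. It follows that $G$ is closed, of codimension $c\geq b$. Since $G$ is Galois-stable and $k$ is perfect, $G$ with its reduced structure is a smooth subgroup scheme of $U$ over $k$.

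The quotient $U/G$ is a smooth connected unipotent group of dimension $c$. Over a perfect field, such a group is a successive extension of copies of $\Ga$ \cite[Corollary 15.5]{Borel}, and so it has exactly $q^c$ rational points. The orbit map is a Galois-equivariant bijection from $(U/G)(\kbar)$ to the orbit of $\gamma$. Therefore that orbit contains exactly $q^c$ Galois-invariant cycles. They all have the same degree, because $U$ is connected. Thus the cycles counted by any coefficient of $Z(\cP,T)-1$ are partitioned into sets whose sizes are multiples of $q^b$.
\end{proof}

The same proof applies to the series in several variables which records the degrees of a cycle with respect to several line bundles.

For example, the translations of $\mathbf{A}^n$ act on $\P^n$, and every invariant subvariety other than $\P^n$ lies in the hyperplane at infinity. By induction on $n$, we recover the congruence
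\begin{equation}\label{eq:projective}
Z_r(\P^n,O(1),T)\equiv\frac{1}{1-T}\pmod q
\end{equation}
for $0\leq r\leq n$; compare \cite{Hu}. The next lemma gives congruences modulo higher powers of $q$.

\begin{lemma}\label{translation}
Let $\pi\colon X\to Y$ be a $\P^1$-bundle over a projective scheme over $k$, let $M$ be a very ample line bundle on $Y$, and let $e\geq 1$. Suppose that the vector group $U=H^0(Y,M^{\otimes e})$ acts on $X$ over $Y$, preserving a closed subset $S$. Suppose that for each $z\in Y(\kbar)$, the action on $\pi^{-1}(z)-S$ factors through evaluation at $z$ and a free action of the fiber $M^{\otimes e}|_z$. Then, for $r\geq 1$ and any ample line bundle on $X$,
$$Z_r(X,T)\equiv Z_r(S,T)\,Z(\cV,T)\pmod{q^{e+1}},$$
where $\cV$ is the set of $r$-dimensional subvarieties of $X_{\kbar}$ that have the form $\pi^{-1}(\Gamma)$ and are not contained in $S$.
\end{lemma}

\begin{proof}
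The $r$-dimensional subvarieties which are neither contained in $S$ nor elements of $\cV$ form a set that is stable under $U(\kbar)$ and the Galois group. Let $V$ be one of them. By Proposition \ref{congruence}, it suffices to show that $o(V)\geq e+1$.

The image $\Gamma=\pi(V)$ has dimension $r$, since $V\neq\pi^{-1}(\Gamma)$. For $z$ in a dense open subset of $\Gamma$, the set $(V-S)\cap\pi^{-1}(z)$ is finite and nonempty. The identity component of the stabilizer of $V$ fixes each point of that set. So it consists of sections that vanish at all such points $z$, and hence on $\Gamma$. Choose sections $s_0,s_1$ of $M$ over $\kbar$ whose ratio is a nonconstant rational function on $\Gamma$. The $e+1$ sections $s_0^is_1^{e-i}$ are linearly independent on $\Gamma$. So the sections that vanish on $\Gamma$ have codimension at least $e+1$ in $U$.
\end{proof}

The basic example is $X=P(O\oplus M^{\otimes e})$, with $g\in U$ acting by $(x,w)\mapsto(x,w+gx)$. In that case, $S$ is the section $P(M^{\otimes e})=\{x=0\}$.

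\section{Periodicity}

We now explain how a congruence can rule out meromorphic continuation. Let $\cR$ be the set of power series in $\Z_p[[T]]$ whose coefficients are eventually periodic modulo $p^s$, for every $s\geq 1$.

A power series over the finite ring $\Z/p^s$ has eventually periodic coefficients if and only if it is a quotient $P/Q$ of polynomials with $Q(0)=1$. So $\cR$ is a $\Z_p$-algebra, and every element of $\cR$ with constant term 1 is a unit in $\cR$. The following properties are immediate from the definition.
\begin{enumerate}
\item If $F\in\Z_p[[T]]$ and $pF\in\cR$, then $F\in\cR$.
\item If for every $s$ the series $F$ is congruent modulo $p^s$ to some element of $\cR$, then $F\in\cR$.
\item For $c\geq 1$, the series $F(T^c)$ is congruent modulo $p^s$ to an element of $\cR$ if and only if $F(T)$ is.
\end{enumerate}

The next lemma is a standard fact of $p$-adic analysis.

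\begin{lemma}\label{periodic}
If $F\in\Z_p[[T]]$ is meromorphic on the closed unit disc, then $F\in\cR$.
\end{lemma}

\begin{proof}
By Weierstrass preparation, there is a monic polynomial $P$ over the ring of integers of $\C_p$ such that $PF$ converges on the closed unit disc. Choose $P$ of minimal degree. If $P$ had a root $\lambda$ with $|\lambda|_p<1$, then $PF$ would vanish at $\lambda$, because $F$ converges there. We could then divide by $T-\lambda$, contrary to minimality. So $P(0)$ is a unit.

The coefficients of $PF$ tend to zero. Hence, for large $d$, the coefficient of $T^d$ in $F$ is determined modulo $p^s$, by a rule independent of $d$, by the preceding $\deg P$ coefficients modulo $p^s$. Since $\Z/p^s$ is finite, the coefficients are eventually periodic modulo $p^s$.
\end{proof}

\begin{lemma}\label{lambert}
Let $I$ be an infinite set of positive integers with $\sum_{n\in I}1/n<\infty$. Then $\sum_{n\in I}T^n/(1-T^n)$ is not in $\cR$.
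\end{lemma}

\begin{proof}
The coefficient $b(d)$ of $T^d$ is the number of elements of $I$ that divide $d$. Suppose that $b(d)$ modulo $p$ has period $N$ for large $d$.

Fix $d\geq 1$. The primes $l$ such that $nl\in I$ for some divisor $n$ of $d$ have a convergent sum of reciprocals. For all other primes $l$, we have $b(dl)=b(d)$. By Dirichlet's theorem, the primes in any invertible residue class modulo $N$ have a divergent sum of reciprocals. So each such class contains infinitely many primes $l$ with $b(dl)=b(d)$.

Let $d'=\gcd(d,N)$. Then $d$ and $d'$ differ by a unit factor in $\Z/N$. So we can choose large primes $l,l'$ with $dl\equiv d'l'\pmod N$, $b(dl)=b(d)$, and $b(d'l')=b(d')$. We conclude that
$$b(d)\equiv b(\gcd(d,N))\pmod p$$
for every $d\geq 1$. But if $d$ is the smallest element of $I$ that does not divide $N$, then $b(d)=b(\gcd(d,N))+1$, a contradiction.
\end{proof}

\section{A rational elliptic surface}
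\label{section:surface}

In this section, we construct the surface that will be the fixed locus in our threefold, and we study its curves.

\begin{lemma}\label{pencil}
For every prime number $p$, there are a finite field $k$ of characteristic $p$ and cubic forms $F,G$ on $\P^2_k$ with the following properties. The scheme $\Delta=\{F=G=0\}$ is reduced and consists of a closed point of degree $3$ and a closed point of degree $6$. Every member over $\kbar$ of the pencil spanned by $F$ and $G$ is an integral curve.
\end{lemma}

\begin{proof}
Let $C=\{F=0\}$ be an elliptic curve over $\F_p$ in Weierstrass form. Let $\Omega$ be the variety of 9-tuples $(z_1,\ldots,z_9)$ of distinct points of $C$ such that $\sum z_i=0$ and no three of the $z_i$ have sum zero. This is a nonempty open subset of $C^8$, and the symmetric group $S_9$ acts on it. Twist $\Omega$ by the permutation $\sigma=(123)(456789)$. The resulting variety over $\F_p$ is geometrically integral, and so it has a point over $k=\F_{p^n}$ for all large $n$ \cite{LW}. Take $n\equiv 1\pmod 6$. Then we get a tuple in $\Omega(\kbar)$ whose entries are permuted by the Frobenius of $k$ in orbits of sizes 3 and 6.

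These nine points form a divisor $\Delta$ on $C_k$. Since their sum is zero, $\Delta$ is cut out on $C_k$ by a cubic form $G$ over $k$. A plane cubic over $\kbar$ which is not integral contains a line. If a member of the pencil contained a line, that line would meet $C$ in a subdivisor of $\Delta$ of degree 3, and so three of the $z_i$ would have sum zero.
\end{proof}

Fix $k=\F_q$, $F$, and $G$ as in Lemma \ref{pencil}. Let
$$S=\{Fy_1+Gy_2=0\}\subset\P^2\times\P^1$$
be the blow-up of $\P^2$ along $\Delta$. Let $H$ be the pullback of the class of a line. Over $\kbar$ there are nine exceptional curves $E_i$, and the sums $A=E_1+E_2+E_3$ and $B=E_4+\cdots+E_9$ are the two Galois orbits. For every $m$ prime to 6, the Picard group of $S_m$ is the lattice
$$\Lambda=\Z H\oplus\Z A\oplus\Z B$$
of Galois-invariant classes in $\Pic(S_{\kbar})$. The class of a fiber of $S\to\P^1$ is $f=3H-A-B=-K_S$. Note that
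\begin{equation}\label{eq:three}
D\cdot f\equiv 0\pmod 3\quad\text{for all }D\in\Lambda.
\end{equation}

All fibers of $S_{\kbar}\to\P^1$ are integral. So an integral curve $\Gamma$ on $S_{\kbar}$ either is a fiber or has $\Gamma\cdot f\geq 1$. By adjunction, the only integral curves with negative self-intersection are the $(-1)$-curves, which have $\Gamma^2=-1$ and $\Gamma\cdot f=1$.

For an integer $j$, define
$$R_j=A+3j(H-A)+3j(j-1)f\in\Lambda.$$

\begin{lemma}\label{four}
The classes $D\in\Lambda$ with $h^0(S,D)=4$ are $3f$ and the classes $f+sR_j$ with $s\geq 1$ and $j\in\Z$. These are all distinct.
\end{lemma}

\begin{proof}
We work over $\kbar$. First we identify the classes $R_j$. Put $\alpha=H-A$. Then $A,\alpha,f$ is a basis of $\Lambda$, with
$$A^2=-3,\quad A\cdot\alpha=A\cdot f=3,\quad\alpha^2=-2,\quad\alpha\cdot f=f^2=0.$$
A class $R\in\Lambda$ with $R\cdot f=3$ has the form $A+n\alpha+cf$, and then $R^2=-3+6n-2n^2+6c$. It follows that the $R_j$ are exactly the classes in $\Lambda$ with $R\cdot f=3$ and $R^2=-3$.

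Each $R_j$ is the class of a sum of three disjoint $(-1)$-curves. Indeed, it is the sum of the classes $e_i=E_i+j\alpha+j(j-1)f$ for $i=1,2,3$. These are pairwise orthogonal, with $e_i^2=-1$ and $e_i\cdot f=1$. By Riemann--Roch, $e_i$ is effective. So $e_i=\Gamma+cf$ for some $c\geq 0$ and some integral curve $\Gamma$ with $\Gamma\cdot f=1$. Since $\Gamma^2=-1-2c$ is at least $-1$, we have $c=0$.

Next, let $D\in\Lambda$ be effective. Let $\sigma_1,\ldots,\sigma_t$ be the curves with $D\cdot\sigma_i<0$. They are $(-1)$-curves. They are disjoint, because the sum of two distinct $(-1)$-curves that meet is nef. Every member of $|D|$ contains the divisor $N=\sum(-D\cdot\sigma_i)\sigma_i$. So $P=D-N$ is effective, with $h^0(P)=h^0(D)$ and $P\cdot\sigma_i=0$. Also, $P$ is nef. For if $P\cdot\tau<0$, then $\tau$ is a $(-1)$-curve other than the $\sigma_i$, and so $D\cdot\tau\geq 0$. Thus $\tau$ meets some $\sigma_i$, and the effective class $P$ has negative intersection with the nef class $\tau+\sigma_i$, which is impossible. Since $N$ is Galois-invariant, $P$ lies in $\Lambda$.

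If $P\cdot f=0$, then $P=cf$ with $c\geq 0$, $N=0$, and $h^0(D)=c+1$. This gives the class $3f$. Otherwise, $P\cdot f\geq 3$. We use the following result of Harbourne, valid in all characteristics: on a smooth projective rational surface with $-K$ effective, a nef class $P$ with $-K\cdot P\geq 2$ is basepoint-free and has $h^1(P)=0$ \cite[Theorem III.1(a)]{Harbourne}. It gives
\begin{equation}\label{eq:RR}
h^0(P)=1+(P^2+P\cdot f)/2.
\end{equation}
Suppose that this number is 4. By \eqref{eq:three}, the pair $(P\cdot f,P^2)$ is $(6,0)$ or $(3,3)$.

In the first case, $|P|$ maps $S$ onto a curve. By Stein factorization, $P$ is the pullback of $O(c)$ by a morphism $g\colon S\to\P^1$ with $g_*O=O$. Here $c=3$, since $h^0(P)=4$. So $P/3$ is a Galois-invariant integral class with $(P/3)\cdot f=2$, contradicting \eqref{eq:three}.

In the second case, $R=P-f$ has $R\cdot f=3$ and $R^2=-3$, and so $P=f+R_j$ for some $j$. For a $(-1)$-curve $\sigma$, we have $P\cdot\sigma=1+R_j\cdot\sigma$. So the only $(-1)$-curves orthogonal to $P$ are the three components of $R_j$. By \eqref{eq:three}, these form a single Galois orbit. Therefore $N$ is a nonnegative multiple of $R_j$, and $D=f+sR_j$ with $s\geq 1$.

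Conversely, for $D=f+sR_j$ with $s\geq 1$, the construction above gives $P=f+R_j$, and so $h^0(D)=4$ by \eqref{eq:RR}. Finally, $D\cdot f=3s$ determines $s$, and then $D$ determines $j$.
\end{proof}

\begin{proposition}\label{surface}
Let $a,b$ be positive integers, and measure degrees on $S$ by the ample class $aH+bf$. There are only finitely many $m$ prime to $6$ such that $Z_1(S_m,T)$ is congruent modulo $q^{5m}$ to an element of $\cR$.
\end{proposition}

\begin{proof}
For $i\geq 1$, let $G_i(T)\in\Z[[T]]$ be the sum of $T^{\deg D}$ over all $D\in\Lambda$ with $h^0(S,D)\geq i$. These series do not depend on $m$. The effective divisors in a class $D$ are the rational points of a projective space of dimension $h^0(D)-1$. So, for $m$ prime to 6,
$$Z_1(S_m,T)=G_1+q^mG_2+q^{2m}G_3+\cdots.$$

Suppose that the congruence in the statement holds for infinitely many $m$. We show by induction that $G_i\in\cR$ for $1\leq i\leq 5$. If $G_1,\ldots,G_{i-1}$ are in $\cR$, then for each of these values of $m$, the series $q^{(i-1)m}G_i$ is congruent modulo $q^{im}$ to an element of $\cR$. That element is divisible by $q^{(i-1)m}$. By property (1) of $\cR$, it follows that $G_i$ is congruent modulo $q^m$ to an element of $\cR$. Since $m$ can be arbitrarily large, property (2) shows that $G_i\in\cR$.

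In particular, $G_4-G_5$ is in $\cR$. We have $\deg f=3a$, and $R_j$ has degree
$$n_j=a(9j^2-6j)+3b.$$
By Lemma \ref{four},
$$G_4-G_5=T^{9a}+T^{3a}\sum_{j\in\Z}\frac{T^{n_j}}{1-T^{n_j}}.$$
The positive integers $n_j$ are distinct, because $9j^2-6j=(3j-1)^2-1$, and the sum of their reciprocals converges. This contradicts Lemma \ref{lambert}.
\end{proof}

\section{Proof of Theorem \ref{threefold}}
\label{section:proof}

\begin{proof}
Keep the notation of section \ref{section:surface}. The nine geometric points of $\Delta$ impose independent conditions on forms of degree 10. So there is a form $h$ of degree 10 over $k$ with no zero on $\Delta$. Define a vector bundle $E$ of rank 2 on $\P^2$ by the exact sequence
$$0\to E\to O\oplus O\oplus O(-7)\xrightarrow{(F,G,h)}O(3)\to 0.$$
Then $\pi\colon X=P(E)\to\P^2$ is the hypersurface
$$Fy_1+Gy_2+hw=0$$
in $P(O\oplus O\oplus O(-7))$. The divisor $\{w=0\}$ in $X$ is the surface $S$. It contains the fibers of $\pi$ over $\Delta$, and it meets every other fiber in one point. Write $H$ also for the pullback to $X$ of the class of a line. The class $\xi$ restricts to $f$ on $S$.

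We first describe the curve classes on $X_m$. By the projective bundle formula \cite[Theorem 3.3]{Fulton}, the map $\gamma\mapsto(H\cdot\gamma,\xi\cdot\gamma)$ is an isomorphism $\CH_1(X_m)\to\Z^2$. The bundle $E^*$ is a quotient of $O\oplus O\oplus O(7)$, and so $\xi$ is nef, as is $H$. Thus $\CH_1^+(X_m)$ is contained in $\N^2$. It contains $(0,1)$, the class of a fiber of $\pi$, and $(3,0)$, the class of a fiber of $S\to\P^1$.

\begin{lemma}\label{monoid}
A submonoid of $\N^2$ that contains $(u,0)$ and $(0,v)$ for some $u,v>0$ is finitely generated.
\end{lemma}

\begin{proof}
Its monoid algebra is a submodule of the finite $\Q[x^u,y^v]$-module $\Q[x,y]$. So it is generated as a module by finitely many monomials.
\end{proof}

This proves part (1). The same two curves show that every ample class on $X$ has the form $L=aH+b\xi$ with $a,b>0$. Its restriction to $S$ is $aH+bf$.

Let the vector group $U=H^0(\P^2,O(4))$ act on $E$, and hence on $X$, by
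$$g(y_1,y_2,w)=(y_1+gGw,\;y_2-gFw,\;w).$$
This action fixes $S$. For a point $z$ outside $\Delta$, after trivializing $O(1)$ at $z$, the set $\pi^{-1}(z)-S$ is the affine line $F(z)y_1+G(z)y_2=-h(z)$. An element $g$ acts on it as translation by $g(z)$ times the nonzero vector $(G(z),-F(z))$. So Lemma \ref{translation} applies over $k_m$, with $e=4$.

For $r=1$, the set $\cV$ in that lemma consists of the fibers over $\P^2-\Delta$, each of which has degree $b$. For $m$ prime to 6, we therefore have
\begin{equation}\label{eq:threefold}
Z_1(X_m,T)\equiv Z_1(S_m,T)\,
\frac{(1-T^{3b})(1-T^{6b})}{(1-T^b)(1-q^mT^b)(1-q^{2m}T^b)}\pmod{q^{5m}}.
\end{equation}
The fraction is a unit in $\cR$. By Proposition \ref{surface}, $Z_1(X_m,T)$ lies in $\cR$ for only finitely many $m$ prime to 6. Part (2) now follows from Lemma \ref{periodic}.
\end{proof}

\section{Higher dimensions}

We deduce Corollary \ref{higher} by taking a tower of $\P^1$-bundles over the threefold.

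\begin{proof}[Proof of Corollary \ref{higher}]
Let $Y_3=X$ be the threefold of section \ref{section:proof}, with a very ample line bundle $L_3$. Given $(Y_n,L_n)$, define
$$\pi\colon Y_{n+1}=P(O\oplus L_n^{\otimes 4})\to Y_n,\qquad L_{n+1}=\xi+5\pi^*L_n.$$
(In this proof, subscripts on $Y$ indicate the dimension.) The line bundle $L_{n+1}$ is very ample, since its direct image is $L_n^{\otimes 5}\oplus L_n$. Each $Y_n$ is a smooth projective rational variety. We work over $k_m$, with $m$ prime to 6 and so large that it is not one of the exceptions in Proposition \ref{surface} for $L_3|_S$.

We claim that $\CH_r^+(Y_n)$ is finitely generated for $r\geq n-2$. For $n=3$, only the case of divisors remains to be checked. The group $\Pic(X)$ has a basis consisting of $H$ and $S=\xi-7H$. Let $D\neq S$ be a prime divisor, of class $iS+jH$. Intersecting with a fiber of $X\to\P^2$ gives $i\geq 0$. Since $D|_S$ is effective and $f$ is nef on $S$, we also have $0\leq D\cdot f=3j-21i$. So $\CH_2^+(X)$ is generated by $S$ and $H$.

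For the induction step, let $s\colon Y_n\to Y_{n+1}$ be the section $P(L_n^{\otimes 4})$, and let $S_0=P(O)$ be the complementary section. By the projective bundle formula, every class $\gamma$ in $\CH_r(Y_{n+1})$ has the form $s_*\gamma'+\pi^*\gamma''$. Since the two sections are disjoint, $\gamma'=\pi_*\gamma$ and $\gamma''=\pi_*(S_0\cdot\gamma)$. The line bundle $O(S_0)$ is globally generated, having class $\xi+4\pi^*L_n$. So $\gamma'$ and $\gamma''$ are effective if $\gamma$ is. That is,
$$\CH_r^+(Y_{n+1})=s_*\CH_r^+(Y_n)+\pi^*\CH_{r-1}^+(Y_n),$$
which proves the claim.

We have $s^*L_{n+1}=L_n$. For a subvariety $\Gamma$ of dimension $r-1$, the degree of $\pi^{-1}(\Gamma)$ is $c_r\deg\Gamma$, where $c_r=1+5+\cdots+5^{r-1}$. So Lemma \ref{translation} gives
\begin{equation}\label{eq:tower}
Z_r(Y_{n+1},T)\equiv Z_r(Y_n,T)\,Z_{r-1}(Y_n,T^{c_r})\pmod{q^{5m}}
\end{equation}
for $1\leq r\leq n$. The same lemma, applied to divisors on $X$, gives
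$$Z_2(X,T)\equiv(1-T^{\deg S})^{-1}Z_1(\P^2,O(1),T^c)\pmod{q^{5m}},$$
with $c=L_3^2\cdot H$. The right side is in $\cR$, because the number of effective divisors of degree $d$ on $\P^2$ converges $p$-adically to $1/(1-q^m)$.

By \eqref{eq:tower} with $r=n$ and induction, $Z_{n-1}(Y_n,T)$ is congruent modulo $q^{5m}$ to a unit in $\cR$ for every $n\geq 3$. By \eqref{eq:threefold} and \eqref{eq:tower} with $r=n-1$, it follows that $Z_{n-2}(Y_n,T)$ is congruent modulo $q^{5m}$ to a unit in $\cR$ times $Z_1(S_m,T^{c'})$, for some $c'\geq 1$. By property (3) of $\cR$ and our choice of $m$, the series $Z_{n-2}(Y_n,T)$ is not in $\cR$. By Lemma \ref{periodic}, it is not meromorphic on the closed unit disc.
\end{proof}

\section{Curves on projective bundles}
\label{section:bundles}

We now show that the curves on an arbitrary projective variety $W$ appear in the count of curves on some projective bundle over projective space. The bundle always satisfies Wan's hypothesis, however complicated the cone of curves of $W$ may be. From here on, $k=\F_q$ is any finite field.

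Let $W\subset\P^n$ be a reduced closed subscheme of positive dimension over $k$, and write $Z_W(T)=Z_1(W,O(1),T)$. Choose forms $f_1,\ldots,f_c$ of the same degree $e$ whose common zero set is $W$, and choose a surjection $\varphi\colon O^{\oplus N}\to O(e+1)^{\oplus c}$ on $\P^n$. Let $E'$ be the kernel of the surjection
$$O^{\oplus N}\oplus O(1)\to O(e+1)^{\oplus c},\qquad
(y,w)\mapsto\varphi(y)+(f_1w,\ldots,f_cw).$$
Let $E=O\oplus E'$ and $X=P(E)$. We write a point of $X$ as $(z;x,y,w)$, where $z\in\P^n$ and $x$ is the coordinate on the summand $O$.

Let $H$ be the pullback of the hyperplane class, and let $\eta=\xi+H$. The class $\eta$ is globally generated, since $E^*(1)$ is a quotient of $O(1)^{\oplus(N+1)}\oplus O$. Consider the closed subsets
$$\Sigma=\{y=0,\ w=0\}\cong\P^n,\qquad W'=\{x=0,\ y=0\}\cong W$$
of $X$. The tautological line bundle restricts to $O$ on $\Sigma$ and to $O(1)$ on $W'$. So $\eta$ restricts to $H$ on $\Sigma$ and to zero on $W'$.

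\begin{proposition}\label{bundle}
The map $\gamma\mapsto(H\cdot\gamma,\eta\cdot\gamma)$ is an isomorphism $\CH_1(X)\to\Z^2$, and the monoid $\CH_1^+(X)$ is finitely generated. Moreover, summing over all effective $1$-cycles on $X$, we have
$$\sum_{\gamma}s^{H\cdot\gamma}\,t^{\eta\cdot\gamma}\equiv
\frac{Z_W(s)}{(1-t)(1-st)\,Z_W(st)}\pmod q.$$
\end{proposition}

\begin{proof}
The group $\CH_1(X)$ is free of rank 2, by the projective bundle formula. A line in a fiber has degrees $(0,1)$, and a line in $\Sigma$ has degrees $(1,1)$. That proves the first statement. The effective classes lie in $\N^2$, and a curve in $W'$ has degrees $(d,0)$ with $d>0$. So $\CH_1^+(X)$ is finitely generated, by Lemma \ref{monoid}.

Let $\lambda\in(\Ga)^N$ act on $X$ by $x\mapsto x+\sum\lambda_iy_i$, leaving $z$, $y$, and $w$ unchanged. By Proposition \ref{congruence}, modulo $q$ we need only count the cycles whose geometric components are invariant curves. The orbit of a point with $y\neq 0$ is an affine line in a fiber. So an invariant curve either is the closure of such an orbit or lies in $\{y=0\}$.

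The orbits with $y\neq 0$ are parametrized by $P(E')-W'$, and their closures have degrees $(0,1)$. They contribute the factor
$$\frac{Z_0(P(E'),t)}{Z_0(W,t)}\equiv\frac{1}{(1-t)\,Z_0(W,t)}\pmod q,$$
since $P(E')$ is a projective bundle over $\P^n$.

On the set $\{y=0\}$, the equations of $X$ become $f_1w=\cdots=f_cw=0$. So that set is the union of $\Sigma$ and the $\P^1$-bundle $Y=P(O\oplus O(1))|_W$ over $W$. Its contribution is the product of the contributions of $\Sigma$ and $Y$, divided by that of $\Sigma\cap Y$. We compute these three series separately, using groups that need not act on $X$.

The curves in $\Sigma$ contribute $1/(1-st)$ modulo $q$, by \eqref{eq:projective}. The curves in $\Sigma\cap Y\cong W$ contribute exactly $Z_W(st)$. For $Y$, we apply Lemma \ref{translation} with $M=O_W(1)$ and $e=1$. The fixed section is $W'$, and so $Y$ contributes $Z_W(s)Z_0(W,t)$ modulo $q$. Combining these factors gives the formula.
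\end{proof}

\section{Proof of Theorem \ref{everyfield}}
\label{section:abelian}

We apply Proposition \ref{bundle} to an abelian surface whose cone of curves has irrational boundary rays. For real numbers $\theta>\theta'$, define
$$\Phi_{\theta,\theta'}(T)=1+\sum_{m\geq 1}
\big(\lfloor m\theta\rfloor-\lfloor m\theta'\rfloor\big)T^m.$$

\begin{lemma}\label{abelian}
For every finite field $k=\F_q$, there are an abelian surface $J\subset\P^n$ over $k$, a positive integer $g$, and irrational numbers $\theta>\theta'$ with $\theta+\theta'\in\Q-\Z$, such that
$$Z_1(J,O(1),T)\equiv\Phi_{\theta,\theta'}(T^g)\pmod q.$$
\end{lemma}

\begin{proof}
Consider the polynomial
$$\chi(x)=x^4+x^3+(2q-1)x^2+qx+q^2.$$
Its roots $\varpi$ satisfy $\varpi+q/\varpi=(-1\pm\sqrt5)/2$. So they are not real, and they have absolute value $\sqrt q$. The field $\Q(\varpi)$ is a CM field of degree 4 with real subfield $\Q(\sqrt5)$. The middle coefficient of $\chi$ is prime to $p$, and so $\chi$ is an irreducible ordinary Weil polynomial. By Honda--Tate theory \cite{Tate}, it is the characteristic polynomial of Frobenius of an abelian surface $J$ over $k$, and $\End_k(J)\otimes\Q=\Q(\varpi)$. The group $\Pic^0(J)$ has order
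$$\chi(1)=q^2+3q+1\equiv 1\pmod q.$$

We use some standard facts on line bundles on abelian varieties \cite[sections 16, 20, and 21]{Mumford}. Let $N=\Pic(J)/\Pic^0(J)$. Then $N\otimes\Q$ is the subspace of $\End_k(J)\otimes\Q$ fixed by the Rosati involution, namely $\Q(\sqrt5)$. So $N$ is a lattice of rank 2, of signature $(1,1)$. Every nonzero class $\nu\in N$ defines an isogeny from $J$ to its dual, and hence $\nu^2\neq 0$. Since effective divisors on $J$ are nef, every nonzero effective divisor has positive square and is therefore ample. Conversely, every ample line bundle on $J$ has a nonzero section. The number of divisors in a nonempty linear system is 1 modulo $q$. Thus, for any ample class $H$,
$$Z_1(J,H,T)\equiv 1+\sum_{\nu\in N\text{ ample}}T^{H\cdot\nu}\pmod q.$$

Let $\delta$ be the discriminant of $N$. Choose a primitive vector $e_2\in N$ with $e_2^2<-4|\delta|$. Its orthogonal complement is positive definite, and so it contains the class of a very ample line bundle $H$, which we use to embed $J$. Extend $e_2$ to a basis $e_1,e_2$ of $N$ with $g=H\cdot e_1>0$. Let $\theta>\theta'$ be the roots of the quadratic equation $(e_1+xe_2)^2=0$. They are irrational, and their sum is $\tau=-2(e_1\cdot e_2)/e_2^2$. This is not an integer, since otherwise the equation $4\delta=e_2^2(4e_1^2-\tau^2e_2^2)$ would show that $e_2^2$ divides $4\delta$.

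The class $me_1+ne_2$ has degree $gm$. It is ample if and only if $m>0$ and $m\theta'<n<m\theta$. For each $m>0$, there are $\lfloor m\theta\rfloor-\lfloor m\theta'\rfloor$ such classes.
\end{proof}

\begin{lemma}\label{floor}
Let $\theta>\theta'$ be irrational numbers with $\tau=\theta+\theta'\in\Q-\Z$, and let $\Phi\in\F_p[[T]]$ be the reduction of $\Phi_{\theta,\theta'}$. For distinct positive integers $u$ and $v$, the series $\Phi(T^u)/\Phi(T^v)$ is not a rational function. In particular, $\Phi$ is not a rational function.
\end{lemma}

\begin{proof}
A series $F(T^c)$ over $\F_p$ is rational if and only if $F(T)$ is. So we can assume that $u$ and $v$ are relatively prime. Suppose that
\begin{equation}\label{eq:relation}
P(T)\Phi(T^u)=Q(T)\Phi(T^v)
\end{equation}
for polynomials $P=\sum P_iT^i$ and $Q=\sum Q_iT^i$ with $P_0=Q_0=1$. The idea is to turn this into an identity between step functions on the real line, and then compare their jumps.

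For an integer $m$, define $\psi_m\colon\R\to\F_p$ by
$$\psi_m(x)=\lfloor m\theta+x\rfloor-\lfloor m\theta'-x\rfloor.$$
This function has period $p$. It jumps by 1 at each point of $-m\theta+\Z$ and by 1 at each point of $m\theta'+\Z$, with the two jumps added if these sets coincide. All these points lie in $-m\theta+\Q$.

Choose a positive integer $M$ with $M\tau\in p\Z$. If $n$ is a multiple of $M$ and $m+n>0$, then the coefficient of $T^{m+n}$ in $\Phi$ is $\psi_m(n\theta)$. Compare the coefficients of $T^{uv(1+n)}$ in \eqref{eq:relation}, for $n$ a large multiple of $M$. We find that
\begin{equation}\label{eq:steps}
\sum_{u\mid i}P_i\,\psi_{v-i/u}(vx)=\sum_{v\mid i}Q_i\,\psi_{u-i/v}(ux)
\end{equation}
for $x=n\theta$. These values of $x$ are dense in $\R/p\Z$, because $\theta$ is irrational. So the two sides of \eqref{eq:steps} have the same jump at every real number.

On each side, the term with index $i$ jumps only at points of $-\theta+i\theta/(uv)+\Q$. So only the terms with $i=0$ contribute to the jump at a point $-\theta+y$ with $y$ rational. This gives an equality of $\F_p$-valued functions of $y\in\Q/\Z$:
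$$1_{\frac1v\Z}+1_{\tau+\frac1v\Z}=1_{\frac1u\Z}+1_{\tau+\frac1u\Z}.$$
Since $\tau$ is not an integer, $u\tau$ and $v\tau$ are not both integers. By symmetry, we can assume that $v\tau\notin\Z$. Then the left side takes the value 1 at exactly $2v$ points. The right side takes the value 1 at exactly $2u$ points if $u\tau\notin\Z$, and at no point if $u\tau\in\Z$. This contradicts $u\neq v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{everyfield}]
Apply the construction of section \ref{section:bundles} to the abelian surface $W=J$ of Lemma \ref{abelian}. By Proposition \ref{bundle}, $\CH_1(X)\cong\Z^2$, and $\CH_1^+(X)$ is finitely generated. Intersecting with a curve in $W'$ and a line in a fiber shows that every ample class has the form $L=aH+b\eta$ with $a,b>0$. Setting $s=T^a$ and $t=T^b$ in Proposition \ref{bundle}, we get
$$Z_1(X,L,T)\equiv
\frac{\Phi(T^{ga})}{(1-T^b)(1-T^{a+b})\,\Phi(T^{g(a+b)})}\pmod p.$$
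By Lemma \ref{floor}, this is not a rational function over $\F_p$. By Lemma \ref{periodic}, $Z_1(X,L,T)$ is not meromorphic on the closed unit disc.
\end{proof}

\section{The rank one case}

Finally, we obtain Theorem \ref{rankone} by contracting $W'$.

\begin{proof}[Proof of Theorem \ref{rankone}]
Let $W\subset\P^n$ be the union of the abelian surface $J$ of Lemma \ref{abelian} with a line defined over $k$. Since $J$ contains no line,
$$Z_W(T)\equiv\Phi(T^g)/(1-T)\pmod p.$$
Let $X$ be the projective bundle attached to $W$ in section \ref{section:bundles}.

The sections $z_ix$, $z_iy_j$, and $w$ of $\eta$ map $P(O^{\oplus(N+1)}\oplus O(1))$ onto the cone over the Segre variety $\P^n\times\P^N$. This morphism sends $\{x=0,\ y=0\}$ to the vertex, and it is an isomorphism over the complement of the vertex. Let $X'$ be the normalization of the image of $X$, and let $L'$ be the pullback of $O(1)$ to $X'$, which is ample. The complement of a finite set in $X'$ is isomorphic to the smooth variety $X-W'$.

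By the localization sequence \cite[Proposition 1.8]{Fulton},
$$\CH_1(X')\cong\CH_1(X-W')\cong\operatorname{coker}\big(\CH_1(W')\to\CH_1(X)\big).$$
The image of $\CH_1(W')$ in $\CH_1(X)=\Z^2$ is generated by $(1,0)$, since $W$ contains a line. So the degree with respect to $L'$ is an isomorphism $\CH_1(X')\to\Z$. The image of a line in a fiber of $X\to\P^n$ has degree 1, and so $\CH_1^+(X')=\N$.

The curves on $X'$ correspond to the curves $\Gamma$ on $X$ not contained in $W'$, with degree $\eta\cdot\Gamma$. On such a curve, one of the sections $x,y_j$ of $\xi$ is nonzero, and so $H\cdot\Gamma\leq\eta\cdot\Gamma$. We can therefore divide the series in Proposition \ref{bundle} by $Z_W(s)$, which is the exact contribution of the curves in $W'$, and then set $s=1$ and $t=T$. The result is
$$Z_1(X',L',T)\equiv\frac{1}{(1-T)^2Z_W(T)}\equiv\frac{1}{(1-T)\,\Phi(T^g)}\pmod p.$$
By Lemma \ref{floor}, this is not a rational function. Since $\CH_1(X')=\Z$, any other ample line bundle gives the same series with $T$ replaced by a positive power of $T$. The theorem follows from Lemma \ref{periodic}.
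\end{proof}

\end{document}
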